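\documentclass[10pt,a4paper]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[comma]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dK}{d_{\mathrm{K}}}

\title{An Optimal Berry--Esseen Bound for\\ Polynomials of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the distribution of a multilinear polynomial of degree $d$ in independent random variables with that of the same polynomial in Gaussian variables. The general bound for their Kolmogorov distance is a power of the largest influence, and its exponent necessarily tends to zero as $d$ grows. We show that this loss disappears when the Gaussian gradient has a negative moment of a fixed order. In every degree the distance is then at most a constant times the Lyapunov ratio $\sum_i\mathrm{Inf}_i^{3/2}$, as in the classical Berry--Esseen theorem. This order is optimal. The variables need finitely many moments, but they may be lattice valued and differently distributed, and the limit need not be normal. The bound applies in particular to every polynomial whose leading form is not close to a sum of boundedly many products. Finally, we obtain the rate $n^{-1/2}$ for iterated sums of a random walk of arbitrary length.
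\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary: 60F05, 60E15. Secondary: 60H05, 60H07.

\smallskip
\noindent\emph{Keywords:} Berry--Esseen bound, Gaussian chaos, influence, invariance principle, iterated sums, Kolmogorov distance, Malliavin non-degeneracy, multilinear polynomial.

\section{Introduction}

Polynomials in independent random variables occur as $U$-statistics, as terms of Volterra expansions of time series, as discrete stochastic integrals and as Boolean functions of low degree. Let $X=(X_1,\ldots,X_n)$ have independent components with mean $0$ and variance $1$, let $G$ be a standard normal vector in $\R^n$, and let
\begin{equation}\label{poly}
 f(z)=\sum_{S\subseteq\{1,\ldots,n\},\,|S|\le d}\widehat f(S)\prod_{i\in S}z_i,
 \qquad \sum_S\widehat f(S)^2\le 1 .
\end{equation}
The \emph{influence} of the $i$-th variable is $\mathrm{Inf}_i=\sum_{S\ni i}\widehat f(S)^2$, and we put $\tau=\max_i\mathrm{Inf}_i$. The invariance principle says that $f(X)$ and $f(G)$ have nearly the same law if $\tau$ is small. For $d=1$ the Berry--Esseen theorem gives the right order of the error: for normalized sums the Kolmogorov distance is bounded by a multiple of the \emph{Lyapunov ratio}
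\[
 \sum_{i=1}^n\mathrm{Inf}_i^{3/2}\le d\sqrt\tau .
\]
Our question is whether this bound survives in higher degree.

The invariance principle goes back to \cite{Rotar}. \cite{MOO} proved the bound $O(\tau^{1/(8d)})$ for the Kolmogorov distance. Without further assumptions the exponent has to be of order $1/d$; see \cite{Kane17}, Section~6.1. For $d=2$ and identically distributed variables, \cite{GT99,GT02} obtained bounds of optimal order in $\tau$. Statistics generated by a fixed symmetric kernel and an iid sample were treated by \cite{Goetze84}. For general coefficients and $d\ge3$ much less is known. If the limit is normal, Stein's method gives bounds which contain a fourth cumulant besides $\tau$ (cf.\ \cite{NPR,DK}). Under Doeblin's condition, which excludes discrete variables, there are bounds in total variation (cf.\ \cite{BC}). The closest result to ours is the diffuse invariance principle of \cite{Kane17}. For random signs and polynomials with a regular diffuse decomposition it achieves the exponent $1/5$, up to small losses, in every degree. Recently \cite{Greb} found the optimal bound in the polynomial Littlewood--Offord problem. This controls the concentration of $f(X)$, but it does not compare distribution functions.

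In this paper we prove that, in every degree,
\begin{equation}\label{intro}
 \sup_{x\in\R}\big|\p(f(X)\le x)-\p(f(G)\le x)\big|
 \le C\;\E\big(|\nabla f(G)|^{-64}\big)\sum_{i=1}^n\mathrm{Inf}_i^{3/2},
\end{equation}
where $C$ depends only on $d$ and on a bound for the moments of order $100$. The numbers $64$ and $100$ do not depend on $d$, and we have not tried to reduce them. Negative moments of the gradient are the usual non-degeneracy condition of Malliavin calculus. Here they are required for the Gaussian polynomial only. The order of \eqref{intro} is attained in every degree, and the estimate fails if the gradient factor is omitted. To our knowledge it is the first bound of optimal order for general coefficient arrays of degree $d\ge3$ that allows both lattice variables and non-normal limits. Combined with a structure theorem of \cite{Kane17} it gives an algebraic statement: the Berry--Esseen rate can fail only if the leading form of $f$ is close to a sum of boundedly many products of forms of lower degree.

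Three of our tools are known in other settings. The combination of Lindeberg's method with hypercontractivity is taken from \cite{MOO}. Restricting a polynomial to a small random block of variables is a standard device for polynomial threshold functions (cf.\ \cite{Kane14}). Writing the Laplace transform of $|\nabla f|^2$ as a characteristic function, with the help of an independent Gaussian vector, is used by \cite{HMP}. The new points are a substitute for Gaussian integration by parts that is valid for discrete variables, and a localized use of the linear Berry--Esseen theorem that avoids logarithmic losses.

Section~\ref{S2} contains the assumptions and an outline of the argument. In Section~\ref{S3} we estimate oscillatory expectations; the statements are in Section~\ref{S31} and their proofs in Section~\ref{S32}. The main theorem, its corollaries and the examples for sharpness are presented in Section~\ref{S4}, again followed by the proofs. Section~\ref{S5} treats iterated sums.

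\subsubsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the norm of $L^q(\p)$, $\Phi$ for the standard normal distribution function, and $\dK(Y,Y')=\sup_x|\p(Y\le x)-\p(Y'\le x)|$. For a multilinear polynomial $g$, the number $\|g\|$ is the Euclidean norm of its coefficients. Thus $\sum_i\|\partial_ig\|^2\le d\|g\|^2$ if $g$ has degree at most $d$. A function of a vector with independent components has \emph{order $k$ in $L^q$} if it is a finite sum of variables in $L^q$, each depending on at most $k$ components. The letters $c,C$ denote positive constants which depend only on $d$ and on the moment bound $B$ introduced below, and $a\lesssim b$ means $a\le Cb$.

\subsubsection*{Standard inequalities}
Let $Z$ have independent components with mean $0$, variance $1$ and $\|Z_i\|_{100}\le B$. For multilinear polynomials $g,g_j$ of degree at most $d$ and $2\le q\le100$,
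\begin{equation}\label{hyp}
 \|g(Z)\|_q\lesssim\|g\|,\qquad \Big\|\sum_jg_j(Z)^2\Big\|_{q/2}\lesssim\sum_j\|g_j\|^2 .
\end{equation}
The first estimate is hypercontractivity (\cite{MOO}, Section~3), and the second follows from it by the triangle inequality. If $Y_i$ are independent and centered with $\sigma^2=\sum_i\E Y_i^2>0$, then by \cite{Bikelis},
\begin{equation}\label{bik}
 \Big|\p\Big(\sum_iY_i\le u\Big)-\Phi(u/\sigma)\Big|\lesssim\frac{\sum_i\E|Y_i|^3}{(\sigma+|u|)^3},\qquad u\in\R .
\end{equation}
If $Y_1,Y_2$ have characteristic functions $\varphi_1,\varphi_2$ and $T>0$, then
\begin{equation}\label{ess}
 \dK(Y_1,Y_2)+\sup_x\p\big(x\le Y_2\le x+T^{-1}\big)
 \lesssim\int_0^T\frac{|\varphi_1(t)-\varphi_2(t)|}{t}\,dt+\frac1T\int_0^T|\varphi_2(t)|\,dt ;
\end{equation}
see \cite{Petrov}, Chapter~III, Lemma~3 and Chapter~V, Theorem~1.

\section{Multilinear polynomials}\label{S2}

Throughout, $d\ge2$ and $B\ge10$ are fixed, $G$ is independent of $X$, and $L_i:=\|\partial_if\|=\mathrm{Inf}_i^{1/2}$. The lower bound on $B$ ensures that $\|G_i\|_{100}\le B$.

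\begin{Definition}\label{def}
Let $\ell>0$ and $M\ge1$. The pair $(f,X)$ is called \emph{$(\ell,M)$-regular} if the following holds.
\begin{itemize}
\item[(a)] The $X_i$ are independent with $\E X_i=0$, $\E X_i^2=1$ and $\|X_i\|_{100}\le B$.
\item[(b)] The polynomial $f$ is as in \eqref{poly}, and $\sum_iL_i^3\le\ell$.
\item[(c)] $\p(|\nabla f(G)|\le\delta)\le M\delta^{64}$ for all $\delta\ge\eta:=\ell^{1/24}$.
\end{itemize}
A vector $Z$ is a \emph{hybrid} if each of its components $Z_i$ is chosen, deterministically, as $X_i$ or $G_i$.
\end{Definition}

Note that $\sum_iL_i^2\le d$ and $L_i\le\ell^{1/3}=\eta^8$.

Let $g$ be a multilinear polynomial and $I\subseteq\{1,\ldots,n\}$. Sorting the monomials according to whether they contain none, one or several of the variables $z_i$, $i\in I$, gives
\begin{equation}\label{dec}
 g=g_0+\sum_{i\in I}\xi_iz_i+R,
\end{equation}
where $g_0$ and the $\xi_i$ do not depend on $(z_i)_{i\in I}$.

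The following outline explains why \eqref{dec} leads to the order $\ell$. Take $g=f$ and let $I$ be a random set of density $p=\ell^{7/6}$. Then $R$ is of size $p$ and can be neglected. Given the variables outside $I$, the linear part has a standard deviation of about $\sqrt p$, and replacing its variables by Gaussian ones causes an error of about $\ell/\sqrt p$. By \eqref{bik} this error is felt only if $f_0$ lies within about $\sqrt p$ of the threshold $x$. This has probability of order $\sqrt p$, so the total cost is $\ell$. Afterwards the Gaussian block damps all high frequencies, and the other variables can be replaced one at a time in the characteristic function. Both steps need the decay of weighted characteristic functions, which is the subject of the next section.

\section{Oscillatory expectations for hybrid vectors}\label{S3}

\subsection{Results}\label{S31}

In this section $(f,X)$ is $(\ell,M)$-regular with $\ell\le\ell_0:=(2B^3)^{-24}$, and $Z$ is a hybrid. We put $\Gamma:=|\nabla f(Z)|^2$. Further, $G'$ is a standard normal vector in $\R^n$ independent of $(X,G)$, and $g$ is a multilinear polynomial of degree at most $d$ in the $2n$ variables $(z,z')$. It is always evaluated at $(Z,G')$, and $\partial_i$ refers to $z_i$. Constants may also depend on the number $C_0$ below, which in all applications depends only on $d$ and $B$. Define
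\[
 T_1:=\ell^{-2/3},\qquad \delta(t):=\max(t^{-1/8},\eta).
\]
The main result of the section takes the place of repeated integration by parts.

\begin{Proposition}\label{osc}
Let $1\le t\le T_1$ and $\|g-f\|\le C_0\delta(t)^2$. Let $\Theta$ be a function of $Z$ of order $4d$ in $L^4$. Then
\[
 \big|\E\big(\Theta\,\e^{\ii tg}\big)\big|\lesssim M\|\Theta\|_4\,\delta(t)^{32}=M\|\Theta\|_4\max(t^{-4},\ell^{4/3}).
\]
\end{Proposition}

Its proof rests on two lemmas. The first carries the Gaussian assumption over to hybrids, without an additive error.

\begin{Lemma}\label{ball}
For all $\delta\ge\eta$ we have $\p(\Gamma\le\delta^2)\lesssim M\delta^{64}$.
\end{Lemma}

The second shows that a sparse random block captures its share of the gradient. Let $J:=\{i:L_i\le\ell^{3/4}\}$, $1\le N\le11d+1$ and $Np\le1$. Independently for each $i\in J$, put $i$ into one of the sets $I_1,\ldots,I_N$, each with probability $p$, or into none of them. Let $I:=I_1\cup\cdots\cup I_N$. The expectation with respect to this choice is denoted by $\mathbf E$.

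\begin{Lemma}\label{block}
Let $\eta\le\delta\le1$, $\ell^{7/6}\le p\le\delta^4$ and $\|g-f\|\le C_0\delta^2$. With probability at least $9/10$ the sets have the following two properties, in the notation of \eqref{dec}.
\begin{itemize}
\item[(a)] $\|R\|\lesssim p$.
\item[(b)] There is an event $\Omega_0$, determined by $(Z,G')$, with $\p(\Omega_0^c)\lesssim M\delta^{64}$, on which
\[
 \Gamma\ge\delta^2\quad\text{and}\quad
 \sum_{i\in I_j}\xi_i^2\,\1\{|\xi_i|\le2\ell^{17/24}\}\ge\frac{p\,\Gamma}{8},\qquad j=1,\ldots,N .
\]
\end{itemize}
\end{Lemma}

\subsection{Proofs}\label{S32}

\paragraph{Proof of Lemma~\ref{ball}.}
Let $m(\delta)$ be the maximum of $\p(|\nabla f(Z)|\le\delta)$ over all hybrids. We may assume $\eta\le\delta\le1$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\psi(v)=\chi(|v|/\delta)$ for $v\in\R^n$. The third derivative of $\psi$ at $v$ in the direction $w$ is bounded by $C\delta^{-3}|w|^3\1\{|v|\le2\delta\}$, uniformly in $n$.

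We pass from $\E\psi(\nabla f(Z))$ to $\E\psi(\nabla f(G))$ by changing one component at a time. All intermediate vectors are hybrids. For the $i$-th step write $\nabla f(z)=v+z_iw$, where $v$ and $w=\nabla\partial_if$ do not depend on $z_i$. Expand $\psi(v+z_iw)$ around $z_i=0$. The terms of order at most two have the same expectation before and after the change. The step therefore costs at most two terms of the form
\[
 C\delta^{-3}\,\E\Big(|\widetilde Z_iw|^3\,\1\big\{|v+s\widetilde Z_iw|\le2\delta\text{ for some }s\in[0,1]\big\}\Big)
\]
with a hybrid $\widetilde Z$. On the event in this formula, $|\nabla f(\widetilde Z)|\le3\delta$ or $|\widetilde Z_iw|>\delta$. By \eqref{hyp} we have $\|\,|\widetilde Z_iw|\,\|_{12}\lesssim L_i\le\delta^8$, so that $\p(|\widetilde Z_iw|>\delta)\lesssim\delta^{70}$. Apply H\"older's inequality with the exponents $4$ and $4/3$ and sum over $i$. Since $\ell\le\delta^{24}$, Definition~\ref{def}(c) gives
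\[
 m(\delta)\lesssim M\delta^{64}+\delta^{21}\big(m(3\delta)+\delta^{70}\big)^{3/4}.
\]
Hence, if $m(\delta)\lesssim M\delta^a$ for all $\delta\ge\eta$ and some $a\in[0,64]$, then the same holds with $a$ replaced by $\min(64,21+3a/4)$. Starting from $a=0$, five iterations reach $a=64$.\hfill$\Box$

\paragraph{Proof of Lemma~\ref{block}.}
A given monomial contains two variables from $I$ with probability at most $(dNp)^2$. Therefore
\begin{equation}\label{b1}
 \mathbf E\|R\|^2\lesssim p^2,\qquad
 \mathbf E\sum_{i\in I}\|\partial_i(g-f)\|^2\le Npd\,\|g-f\|^2\lesssim p\delta^4 .
\end{equation}
Put $a_i=(\partial_if(Z))^2$ and $V_j=\sum_{i\in J}(\1\{i\in I_j\}-p)a_i$. We apply Rosenthal's inequality for fixed $Z$, and then \eqref{hyp} together with $L_i^2\le\ell^{3/2}$ for $i\in J$. This yields
\begin{equation}\label{b2}
 \mathbf E\,\E|V_j|^{32}\lesssim\E\Big(p\sum_{i\in J}a_i^2\Big)^{16}+p\sum_{i\in J}\E a_i^{32}
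 \lesssim(p\ell^{3/2})^{16}+p(\ell^{3/2})^{31}\lesssim(p\delta^4)^{32},
\end{equation}
because $\ell^{3/2}/p\le\ell^{1/3}\le\delta^8$. By Markov's inequality, with probability at least $9/10$ the bounds \eqref{b1} and \eqref{b2} hold for all $j$ without the expectation $\mathbf E$, with larger constants. Fix such sets. Then (a) holds.

For $i\in I$ we have $\xi_i-\partial_if=\partial_i(g-f)-\partial_iR$. Hence $U:=\sum_{i\in I}(\xi_i-\partial_if(Z))^2$ satisfies $\|U\|_{32}\lesssim p\delta^4+p^2\lesssim p\delta^4$. Next, $\sum_{i\notin J}L_i^2\le\ell^{1/4}\le\delta^4$, so that $Y:=\sum_{i\notin J}a_i$ satisfies $\|Y\|_{32}\lesssim\delta^4$. Finally,
\[
 \p\Big(\max_{i\in J}|\partial_if(Z)|>\ell^{17/24}\Big)\lesssim\ell^{-1700/24}\sum_{i\in J}L_i^{100}
 \lesssim\ell^{-1700/24+147/2}=\eta^{64}.
\]
Let $\Omega_0$ be the event on which
\[
 \Gamma\ge\delta^2,\qquad \max_{i\in J}|\partial_if(Z)|\le\ell^{17/24},\qquad
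 \max\big(Y,\,U/p,\,|V_1|/p,\ldots,|V_N|/p\big)\le\delta^2/20 .
\]
Lemma~\ref{ball} and Markov's inequality give $\p(\Omega_0^c)\lesssim M\delta^{64}$. On $\Omega_0$,
\[
 \sum_{i\in I_j}a_i=p(\Gamma-Y)+V_j\ge\tfrac{9}{10}\,p\Gamma .
\]
For real $\xi$ and $|b|\le h$ one has $\xi^2\1\{|\xi|\le2h\}\ge b^2/4-(\xi-b)^2$, as is seen by distinguishing whether $|\xi-b|\le|b|/2$ or not. Thus the sum in (b) is at least $\frac9{40}p\Gamma-U\ge\frac18p\Gamma$.\hfill$\Box$

\paragraph{Proof of Proposition~\ref{osc}.}
Put $\delta=\delta(t)$, $N=11d+1$ and $p=t^{-3/2}$. If $Np>1$, then $\delta$ is bounded from below and there is nothing to prove. Otherwise $\ell\le p\le\delta^{12}$, and we fix sets as in Lemma~\ref{block}. Then $\|tR\|\lesssim t^{-1/2}\le\delta^4$. Expanding $\e^{\ii tR}$ and using \eqref{hyp} we obtain
\[
 \big|\E(\Theta\e^{\ii tg})\big|\le\sum_{k=0}^7\big|\E(Q_k\e^{\ii t(g-R)})\big|+C\|\Theta\|_4\delta^{32},
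 \qquad Q_k:=\Theta\,(tR)^k,\quad\|Q_k\|_2\lesssim\|\Theta\|_4 .
\]
Let $E_j$ be the operator which integrates out $(Z_i)_{i\in I_j}$, and let $E_A=\prod_{j\in A}E_j$. The variable $Q_k$ is a sum of integrable terms, each of which depends on at most $11d$ components of $Z$. Every such term misses one of the $N$ disjoint sets $I_j$. Consequently $\prod_{j=1}^N(1-E_j)Q_k=0$, that is,
\[
 Q_k=\sum_{\emptyset\ne A\subseteq\{1,\ldots,N\}}(-1)^{|A|+1}E_AQ_k .
\]
Fix $A$ and $j\in A$. Neither $E_AQ_k$ nor $g_0$ nor the $\xi_i$ depend on $(Z_i)_{i\in I_j}$. Integrating these variables first, and writing $\phi_i$ for the characteristic function of $Z_i$, we get
\[
 \big|\E(E_AQ_k\cdot\e^{\ii t(g-R)})\big|\le\|Q_k\|_2\|\Psi_j\|_2,\qquad\Psi_j:=\prod_{i\in I_j}|\phi_i(t\xi_i)| .
\]
Taylor's formula gives $|\phi_i(u)|\le\e^{-u^2/3}$ for $|u|\le B^{-3}$. If $|\xi_i|\le2\ell^{17/24}$, then $t|\xi_i|\le2\eta\le B^{-3}$. Hence, on $\Omega_0$,
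\[
 \Psi_j\le\exp(-t^2p\delta^2/24)\le\exp(-\delta^{-2}/24),
\]
where we used $t^2p=t^{1/2}\ge\delta^{-4}$. Since $\Psi_j\le1$ everywhere, $\|\Psi_j\|_2\lesssim M^{1/2}\delta^{32}$. The number of pairs $(k,A)$ depends only on $d$, and the claim follows.\hfill$\Box$

\section{Berry--Esseen bounds}\label{S4}

We now state the main result. It allows a small perturbation $D$ which need not be multilinear. This covers diagonal terms and discretization errors.

\begin{Theorem}\label{main}
Let $(f,X)$ be $(\ell,M)$-regular. Let $D$ be a function of $X$ of order $d$ in $L^{16}$ with $\|D\|_{16}\le\ell$. Then
\[
 \dK\big(f(X)+D,\,f(G)\big)\le CM\ell,
\]
where $C$ depends only on $d$ and $B$.
\end{Theorem}

The choice $D=0$ gives the estimate announced in the introduction.

\begin{Corollary}\label{cor1}
Let $X$ be as in Definition~\ref{def}(a), and let $f$ be a non-constant polynomial as in \eqref{poly}. Then
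\[
 \dK(f(X),f(G))\le C\,\E\big(|\nabla f(G)|^{-64}\big)\sum_{i=1}^n\mathrm{Inf}_i^{3/2}.
\]
\end{Corollary}

The analytic assumption can be replaced by an algebraic one. For a form $h=\sum_{|\alpha|=d}c_\alpha z^\alpha$ put $\|h\|_*^2=\sum_\alpha\alpha!\,c_\alpha^2$, which equals $\|h\|^2$ if $h$ is multilinear. Let $f^{(d)}$ be the homogeneous part of $f$ of degree $d$, and define
\[
 \kappa_r(f):=\inf\Big\|f^{(d)}-\sum_{j=1}^ra_jb_j\Big\|_* .
\]
The infimum runs over real forms $a_j,b_j$ of positive degrees with $\deg a_j+\deg b_j=d$. Thus $\kappa_r(f)$ is the distance of the leading form from the forms of strength at most $r$.

\begin{Corollary}\label{cor2}
There is an integer $r$, depending only on $d$, such that for all $X$ and $f$ as in Corollary~\ref{cor1} with $\kappa_r(f)>0$,
\[
 \dK(f(X),f(G))\le C\,\kappa_r(f)^{-128}\sum_{i=1}^n\mathrm{Inf}_i^{3/2}.
\]
\end{Corollary}

The next result shows that the order is optimal and that some non-degeneracy is needed.

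\begin{Proposition}\label{sharp}
Let the $X_i$ be independent uniform signs and let $k\ge128$.
\begin{itemize}
\item[(a)] For $f=k^{-1/2}\sum_{j=1}^k\prod_{a=1}^dz_{j,a}$ we have $\E|\nabla f(G)|^{-64}\le C$, $\sum_iL_i^3=dk^{-1/2}$ and $\dK(f(X),f(G))\ge ck^{-1/2}$.
\item[(b)] For $f=k^{-1}\sum_{1\le i<j\le k}z_iz_j+k^{-1/6}z_0$ we have $\sum_iL_i^3\le2k^{-1/2}$, but $\dK(f(X),f(G))\ge ck^{-1/12}$.
\end{itemize}
\end{Proposition}

\begin{Remark}
We mention two more situations in which $M$ is under control.
\begin{itemize}
\item[(a)] By \cite{HMP}, all negative moments of $|\nabla f(G)|$ are eventually bounded along any sequence for which $f^{(d)}(G)$ has a non-degenerate normal limit. The parts of lower degree are unrestricted, apart from \eqref{poly}.
\item[(b)] Let $f(z)=z^TAz$ with a symmetric matrix $A$ with zero diagonal. If $64$ eigenvalues of $A$ have modulus at least $\kappa$, then we can take $M=C\kappa^{-64}$. A diagonal is included through $D=\sum_ib_i(X_i^2-1)$, for which $\|D\|_{16}\lesssim(\sum_ib_i^2)^{1/2}$. In this case \cite{GT99,GT02} need fewer moments. On the other hand, Theorem~\ref{main} involves the Lyapunov ratio in place of the largest influence and allows different distributions.\hfill$\Box$
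\end{itemize}
\end{Remark}

\subsection{Proofs}

\paragraph{Proof of Theorem~\ref{main}.}
We may assume $\ell\le\ell_0$. Choose $I$ at random as in Lemma~\ref{block}, with $N=1$, $p=\ell^{7/6}$, $\delta=\eta$ and $g=f$. Write $\mathcal F=\sigma(X_i:i\notin I)$ and $D_0=\E(D\mid\mathcal F)$. The Hoeffding decomposition $D=\sum_{|S|\le d}D_S$ is orthogonal, and $D-D_0=\sum_{S\cap I\ne\emptyset}D_S$. Hence $\mathbf E\|D-D_0\|_2^2\le dp\ell^2$. Also $\mathbf E\sum_{i\in I}(L_i^3+\ell L_i^2)\le(1+d)p\ell$. By Markov's inequality we can therefore fix $I$ such that the conclusions of Lemma~\ref{block} hold both for $Z=X$ and for $Z=G$, and
\begin{equation}\label{choice}
 \|D-D_0\|_2^2\lesssim p\ell^2,\qquad\sum_{i\in I}L_i^3\lesssim p\ell,\qquad\sum_{i\in I}L_i^2\lesssim p .
\end{equation}
In the notation of \eqref{dec} put
\[
 f^*:=f-R=f_0+\sum_{i\in I}\xi_iz_i,\qquad\sigma^2:=\sum_{i\in I}\xi_i^2 .
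\]
All monomials of $f^*$ are monomials of $f$, so that $\|\xi_i\|\le L_i$ and $\|\partial_if^*\|\le L_i$. Let $X^*$ be the hybrid with components $G_i$ for $i\in I$ and $X_i$ for $i\notin I$. We will establish two estimates:
\begin{itemize}
\item[(i)] $\dK(f^*(X)+D_0,\,f^*(X^*))\lesssim M\ell$;
\item[(ii)] $\dK(f^*(X^*),f^*(G))+\sup_x\p(x\le f^*(G)\le x+\ell)\lesssim M\ell$.
\end{itemize}
They imply the theorem. Indeed, $\p(|R(Z)|>\ell)\lesssim(p/\ell)^6=\ell$ for $Z=X$ and $Z=G$, and $\p(|D-D_0|>\ell)\lesssim p\le\ell$. Thus
\begin{align*}
 \p(f(X)+D\le x)&\le\p(f^*(X)+D_0\le x+2\ell)+C\ell\\
 &\le\p(f^*(G)\le x-\ell)+CM\ell\le\p(f(G)\le x)+CM\ell,
\end{align*}
and the reverse inequality follows in the same way.

\smallskip
\noindent\emph{Proof of (i).} Here all polynomials are evaluated at $X$ unless stated otherwise, and $\Gamma=|\nabla f(X)|^2$. Fix $x\in\R$ and put $y=x-f_0$ and
\[
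 \Delta:=\big|\p(f^*(X)+D_0\le x\mid\mathcal F)-\p(f^*(X^*)\le x\mid\mathcal F)\big| .
\]
It suffices to show $\E\Delta\lesssim M\ell$. On $\Omega_0$ we have
\begin{equation}\label{sig}
 \sigma^2\ge p\Gamma/8\ge p\eta^2/8=\ell^{5/4}/8 .
\end{equation}
Since $\|D_0\|_{16}\le\ell$, the event $\Omega_1:=\Omega_0\cap\{|D_0|\le\sigma/2\}$ satisfies $\p(\Omega_1^c)\lesssim M\eta^{64}+\ell^{3/2}\lesssim M\ell$. On $\Omega_1$ the second conditional probability equals $\Phi(y/\sigma)$. Apply \eqref{bik} conditionally at $u=y-D_0$, and the mean value theorem to $\Phi((y-D_0)/\sigma)-\Phi(y/\sigma)$. This gives, on $\Omega_1$,
\[
 \Delta\lesssim\frac{\sum_{i\in I}|\xi_i|^3+\sigma^2|D_0|}{(\sigma+|y|)^3}\le\frac{\Theta}{(\sigma+|y|)^3},
\]
where
\[
 \Theta:=\sum_{i\in I,\,L_i>0}\Big(L_i\xi_i^2+\frac{\xi_i^4}{L_i}\Big)+\sigma^2\Big(\ell+\frac{D_0^2}{\ell}\Big).
\]
The weight $\Theta$ is non-negative and has order $4d$ in $L^4$. By \eqref{hyp} and \eqref{choice},
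\[
 \|\Theta\|_4\lesssim\sum_{i\in I}L_i^3+\|\sigma^2\|_8\big(\ell+\|D_0\|_{16}^2/\ell\big)\lesssim p\ell .
\]
Next we bound the denominator. By \eqref{sig},
\[
 (\sigma+|y|)^3\ge\sigma(\sigma^2+y^2)\ge c\min(1,\Gamma)^{3/2}\sqrt p\,(p+y^2).
\]
Let $\mu$ be the sum of the unit mass at $0$ and the measure $s^{1/2}\,ds$ on $(0,\eta^{-2})$. Then
\[
 \min(1,\Gamma)^{-3/2}\lesssim\int\e^{-s\Gamma}\mu(ds)\quad\text{if }\Gamma\ge\eta^2,
 \qquad\frac{\sqrt p}{p+y^2}=\frac12\int_\R\e^{-\ii ty-\sqrt p|t|}\,dt .
\]
The resulting bound for $\Delta$ is non-negative on the whole probability space, so we may drop the restriction to $\Omega_1$ when we take its expectation. We obtain
\begin{equation}\label{four}
 \E\Delta\lesssim M\ell+\frac1p\int\!\!\int_0^\infty\e^{-\sqrt p\,t}A(s,t)\,dt\,\mu(ds),
 \qquad A(s,t):=\big|\E\big(\Theta\,\e^{\ii tf_0-s\Gamma}\big)\big| .
\end{equation}

We use two estimates for $A(s,t)$. First, for $1\le s\le\eta^{-2}$, Lemma~\ref{ball} gives
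\[
 \E\e^{-2s\Gamma}\le\p(\Gamma\le1/s)+\int_2^\infty\e^{-u}\,\p\big(\Gamma\le u/(2s)\big)\,du\lesssim Ms^{-32}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{A1}
 A(s,t)\lesssim Mp\ell\,(1+s)^{-16},\qquad0\le s\le\eta^{-2},\ t\ge0 .
\end{equation}
Second, let $1\le t\le T_1$ and $s\le t^{3/2}$, and define
\[
 g(z,z'):=f_0(z)+\frac{\sqrt{2s}}{t}\sum_{i=1}^nz_i'\,\partial_if(z).
\]
Integrating over $G'$ shows that $A(s,t)=|\E(\Theta\e^{\ii tg(X,G')})|$. The polynomial $g$ is multilinear of degree at most $d$, and by \eqref{choice},
\[
 \|g-f\|\le\Big(\sum_{i\in I}L_i^2\Big)^{1/2}+\sqrt{2d}\,t^{-1/4}\lesssim\delta(t)^2 .
\]
Proposition~\ref{osc} yields $A(s,t)\lesssim Mp\ell\,\delta(t)^{32}$. The geometric mean of this bound and \eqref{A1} is
\begin{equation}\label{A2}
 A(s,t)\lesssim Mp\ell\,(1+s)^{-8}\delta(t)^{16}.
\end{equation}
For $t^{3/2}<s\le\eta^{-2}$, \eqref{A2} follows directly from \eqref{A1}, since then $(1+s)^{-8}\le t^{-2}\le\delta(t)^{16}$.

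We insert \eqref{A2} into \eqref{four} for $1\le t\le T_1$, and \eqref{A1} for the other $t$. The integral $\int(1+s)^{-8}\mu(ds)$ is bounded by an absolute constant, and
\[
 \int_1^{T_1}\delta(t)^{16}dt\le1+\eta^{16}T_1=2,\qquad
 \int_{T_1}^\infty\e^{-\sqrt p\,t}dt=\ell^{-7/12}\exp(-\ell^{-1/12})\lesssim1 .
\]
Hence $\E\Delta\lesssim M\ell$.

\smallskip
\noindent\emph{Proof of (ii).} Let $\varphi_1$ and $\varphi_2$ be the characteristic functions of $f^*(X^*)$ and $f^*(G)$. Since $\|f^*-f\|\lesssim p\le\eta^2$, Proposition~\ref{osc} with $\Theta=1$ gives
\begin{equation}\label{cf}
 |\varphi_1(t)|+|\varphi_2(t)|\lesssim M\max(t^{-4},\ell^{4/3})
\end{equation}
for $1\le t\le T_1$. For $t\ge T_1$ we integrate the Gaussian variables with index in $I$ first. Using \eqref{sig}, which is available for $Z=X$ and for $Z=G$, we find
\[
 |\varphi_j(t)|\le\E\,\e^{-t^2\sigma^2/2}\lesssim M\eta^{64}+\exp(-\ell^{-1/12}/16)\lesssim M\ell^{4/3},\qquad j=1,2 .
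\]
Thus \eqref{cf} holds for all $t\ge1$.

For $0<t\le\ell^{-1/3}$ we pass from $X^*$ to $G$ one component at a time. Put $g_{i,s}:=f^*-(1-s)z_i\partial_if^*$ for $s\in[0,1]$. Expand $\e^{\ii tf^*}$ around $z_i=0$. The terms of order at most two cancel, and the $i$-th step costs at most two terms of the form
\[
 \frac{t^3}{2}\int_0^1(1-s)^2\Big|\E\Big(\big(Z_i\,\partial_if^*(Z)\big)^3\e^{\ii tg_{i,s}(Z)}\Big)\Big|\,ds
\]
with a hybrid $Z$. The weight has order $3d$ in $L^4$, and its $L^4$-norm is at most $CL_i^3$. Moreover $\|g_{i,s}-f\|\le\|R\|+L_i\lesssim\eta^2$. We use the trivial estimate for $t\le1$ and Proposition~\ref{osc} for $1\le t\le\ell^{-1/3}$. Summing over $i$ gives
\[
 |\varphi_1(t)-\varphi_2(t)|\lesssim M\ell\min(t^3,t^{-1}),\qquad0<t\le\ell^{-1/3}.
\]
Together with \eqref{cf} this implies
\[
 \int_0^{1/\ell}\frac{|\varphi_1(t)-\varphi_2(t)|}{t}\,dt\lesssim M\ell+M\ell^{4/3}\log(1/\ell)\lesssim M\ell,
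 \qquad\int_0^{1/\ell}|\varphi_2(t)|\,dt\lesssim M .
\]
Now (ii) follows from \eqref{ess} with $T=1/\ell$.\hfill$\Box$

\paragraph{Proof of Corollary~\ref{cor1}.}
Suppose that $M':=\E|\nabla f(G)|^{-64}$ is finite. Since $\E|\nabla f(G)|^2\le d$, Jensen's inequality gives $M'\ge d^{-32}$. By Markov's inequality, Theorem~\ref{main} applies with $M=d^{32}M'$ and $\ell=\sum_iL_i^3$.\hfill$\Box$

\paragraph{Proof of Corollary~\ref{cor2}.}
We use the decomposition lemma of \cite{Kane17}, Section~3.2 (Proposition~11 in arXiv:1204.0543), with the parameters $N=64$ and $c=1/2$ there. It provides $r$ and $C_d$, depending only on $d$, with the following property. If $f$ has degree $d$, $\|f(G)\|_2\le1$ and $\p(|\nabla f(G)|<\delta)>\delta^{64}$, then there are polynomials $a_j,b_j$, $j\le r$, of degree less than $d$, with $\deg a_j+\deg b_j=d$, such that the projection of $f-\sum_ja_jb_j$ onto the $d$-th Wiener chaos has $L^2$-norm at most $C_d\delta^{1/2}$.

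This norm is the $\|\cdot\|_*$-norm of the homogeneous part of degree $d$, and that part involves only the leading forms of $a_j$ and $b_j$. Hence $\p(|\nabla f(G)|<\delta)\le\delta^{64}$ whenever $\delta<(\kappa_r(f)/C_d)^2$. For the other $\delta$ we have $1\le(C_d/\kappa_r(f))^{128}\delta^{64}$. Since $\kappa_r(f)\le1$, Definition~\ref{def}(c) holds with $M=C\kappa_r(f)^{-128}$.\hfill$\Box$

\paragraph{Proof of Proposition~\ref{sharp}.}
(a) Each of the $dk$ variables has $L_i=k^{-1/2}$. By the inequality between the arithmetic and the geometric mean,
\[
 |\nabla f(G)|^2\ge\frac1k\sum_{j=1}^k\prod_{a=2}^dG_{j,a}^2\ge\prod_{j=1}^k\prod_{a=2}^d|G_{j,a}|^{2/k}.
\]
Therefore $\E|\nabla f(G)|^{-64}\le(\E|G_{1,1}|^{-64/k})^{k(d-1)}\le(\E|G_{1,1}|^{-1/2})^{128(d-1)}$. The variable $f(X)$ is a normalized sum of $k$ independent signs and has an atom of mass at least $ck^{-1/2}$, whereas $f(G)$ has no atoms.

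(b) Put $\varepsilon=k^{-1/6}$ and $S=k^{-1/2}\sum_{i=1}^kz_i$. Then $L_0=\varepsilon$ and $L_i\le k^{-1/2}$ for $i\ge1$, and
\[
 f=\tfrac12\Big(S^2-k^{-1}\sum_{i=1}^kz_i^2\Big)+\varepsilon z_0 .
\]
Hence $f(X)\ge-\frac12-\varepsilon$. For Gaussian variables with sample mean $\overline G=k^{-1}\sum_{i=1}^kG_i$, the events $\{S^2<\varepsilon\}$, $\{\sum_{i=1}^k(G_i-\overline G)^2\ge k\}$ and $\{G_0<-2\}$ are independent. Their intersection has probability at least $c\sqrt\varepsilon$, and on it $f(G)<-\frac12-\varepsilon$.\hfill$\Box$

\section{Berry--Esseen bounds for iterated sums}\label{S5}

Theorem~\ref{main} also gives rates of convergence to non-normal limits. We illustrate this with an entry of the discrete signature of a $d$-dimensional random walk. Let $X_t^{(a)}$, $t\in\mathbb N$, $1\le a\le d$, be independent and satisfy the moment conditions of Definition~\ref{def}(a). Let $W^{(1)},\ldots,W^{(d)}$ be independent standard Brownian motions, and define
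\[
 A_n:=n^{-d/2}\sum_{1\le t_1<\cdots<t_d\le n}X_{t_1}^{(1)}\cdots X_{t_d}^{(d)},\qquad
 A:=\int_{0<s_1<\cdots<s_d<1}dW^{(1)}_{s_1}\cdots dW^{(d)}_{s_d}.
\]
The largest influence is of order $1/n$. So the general invariance principle compares $A_n$ with its Gaussian version only at the rate $n^{-1/(8d)}$.

\begin{Theorem}\label{iter}
For every $d\ge2$ and $n\ge1$ we have $\dK(A_n,A)\le Cn^{-1/2}$.
\end{Theorem}

\paragraph{Proof.}
Write $A_n=f_n(X)$. Then $\|f_n\|\le1$, and each of the $dn$ variables has $L_i^2\le1/n$. Hence $\sum_iL_i^3\le dn^{-1/2}$. Put $m=64(d-1)$. We may assume $n\ge dm$.

To check Definition~\ref{def}(c), take $m$ consecutive blocks of time points, each of length $b=\lfloor n/m\rfloor$. Let $q_j$ be the sum of $(\partial f_n/\partial z_t^{(d)})^2$ over all $t$ in the $j$-th block, evaluated at $G$. It depends only on the first $j$ blocks. Given the first $j-1$ blocks, it is a polynomial of degree $2(d-1)$ in the variables of the $j$-th block. Counting only the monomials that lie entirely in this block shows that its conditional mean is at least $n^{-d}\binom bd\ge c$. By \cite{CW}, a non-zero polynomial $q$ of degree at most $k$ satisfies $\p(|q(G)|\le\varepsilon\,\E|q(G)|)\le Ck\varepsilon^{1/k}$. So the conditional probability of $\{q_j\le\delta^2\}$ is at most $C\delta^{1/(d-1)}$. Multiplying over the blocks gives
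\[
 \p(|\nabla f_n(G)|\le\delta)\le\p\Big(\max_jq_j\le\delta^2\Big)\lesssim\delta^{64},\qquad\delta>0 .
\]
Theorem~\ref{main} now shows that $\dK(A_n,f_n(G))\lesssim n^{-1/2}$.

Let $A_n^W$ be $f_n$ evaluated at the normalized increments of $W$ on the grid of mesh $1/n$. It has the law of $f_n(G)$. The kernels of $A_n^W$ and $A$ differ only where two consecutive arguments are within $1/n$ of each other, so that $\|A_n^W-A\|_2\lesssim n^{-1/2}$. Let $n'$ be a multiple of $n$. Then $D:=A_n^W-A_{n'}^W$ is a multilinear polynomial of degree $d$ in the increments on the finer grid, and \eqref{hyp} gives $\|D\|_{16}\lesssim n^{-1/2}$. Apply Theorem~\ref{main} to $f_{n'}$, with Gaussian $X$ and $\ell=Cn^{-1/2}$. This yields $\dK(A_n^W,A_{n'}^W)\lesssim n^{-1/2}$, uniformly in $n'$. Letting $n'\to\infty$ gives the same bound with $A$ in place of $A_{n'}^W$, first at the continuity points of the distribution function of $A$, and then everywhere by right continuity.\hfill$\Box$

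\end{document}
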